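\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Embedded Stack Codes for Nonbinary Localized Errors up to the Majority Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Errors on a $q$-ary parallel bus are called localized if the transmitter, but
not the receiver, knows a fraction $\tau$ of the wires to which they are
confined. No information can be sent when $\tau\geq 1/2$. Ahlswede, Bassalygo,
and Pinsker showed that the Hamming bound is the capacity of this channel up to
$\tau\approx 1/2-1/(4q)$. The capacity between this point and $1/2$ has remained
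open since the 1990s.

The difficulty in this window is that the wires carrying data form a minority,
so that the unreliable wires can hold a forged transmission. Reserving part of
every symbol for authentication costs rate. We instead embed the
authentication, partly in the data symbols themselves and partly in reliable
wires that an optimal code leaves unused.

We show that the capacity is within $O(q^{-2})$ of the Hamming bound for every
$\tau<1/2$, and that this rate is achievable even when the reliable wires have a
majority of one. For odd $q$, we show that the capacity equals the Hamming bound
for $\tau\leq 1/2-O(q^{-2})$, which reduces the width of the open window from
order $1/q$ to order $1/q^2$. We also give an explicit code of size
$\lfloor q/4\rfloor^{n-t}$ for any $t<n/2$ localized errors on $n$ wires. Whether
the Hamming bound is exact on all of $(0,1/2)$ remains open.
\end{abstract}

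\section{Introduction}
\label{sec:intro}

\subsection{Motivation and Related Work}

The transmitter on a parallel bus may know which wires are unreliable without
being able to predict what will arrive on them. The receiver usually lacks this
knowledge. Bassalygo, Gelfand, and Pinsker \cite{BGP89} introduced this
situation under the name \emph{localized errors}. There are $n$ wires, each
carrying one of $q$ symbols. The encoder is told a set of $t=\lfloor\tau
n\rfloor$ wires whose symbols may be altered arbitrarily, and the decoder must
always recover the message.

The capacity $C_q(\tau)$, in nats per wire, is zero for $\tau\geq 1/2$. For
$\tau<1/2$ it is at most the Hamming bound
\begin{equation*}
    H_q(\tau) = \ln q-h(\tau)-\tau\ln(q-1),
\end{equation*}
where $h$ is the binary entropy function. For $q=2$ this bound is attained for
all $\tau<1/2$ \cite{BGP89}. Localized errors are thus a rare example of a
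worst-case error model whose binary capacity is known.

The nonbinary problem is harder. Ahlswede, Bassalygo, and Pinsker
\cite{ABP93,ABP99} proved that $C_q(\tau)=H_q(\tau)$ for
\begin{equation}
    \label{eq:abp}
    \tau < \frac12-\frac{q-2}{2q(2q-3)},
\end{equation}
and left the remaining values of $\tau$ open. To our knowledge, this range has
not been enlarged since. The related model with feedback is studied in
\cite{ADL06}.

The missing window is where the nonbinary problem differs from the binary one.
We have $H_2(1/2)=0$, whereas $H_q(1/2)=\ln\bigl(q/(2\sqrt{q-1})\bigr)>0$ for
$q\geq3$. A code near the Hamming bound must therefore keep a large rate while
the majority of reliable wires shrinks to nothing. The decoder needs some way
to tell the true transmission from a forgery of almost the same size, and a
separately protected control message would occupy a share of every symbol.

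\subsection{Summary of Contributions}

We prove the following, with $c$ an absolute constant.
\begin{itemize}
    \item For odd $q$, we have $C_q(\tau)=H_q(\tau)$ whenever $\tau\leq
        1/2-c/q^2$ (Theorem~\ref{thm:exact}).
    \item For every $q$ and every $\tau<1/2$, we have $C_q(\tau)\geq
        H_q(\tau)-c/q^2$. The same bound holds for $n=2t+1$
        (Theorem~\ref{thm:approx}).
    \item For $q\geq4$ and $t<n/2$, there is an explicit code of size $\lfloor
        q/4\rfloor^{n-t}$ with linear-time encoding and quadratic-time decoding
        (Theorem~\ref{thm:stack}).
\end{itemize}
These results determine the capacity throughout the open window up to
$O(q^{-2})$, and exactly on all but an $O(1/q)$ fraction of it when $q$ is odd.
They fall short of a complete solution. For even $q$ we do not enlarge the range
\eqref{eq:abp} of exact equality. Moreover, our value of $c$ is very large, so
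the first two results are improvements only for large $q$.

Our starting point is an idea of Niesen and Kudekar \cite{NK16}. To combine
crosstalk avoidance with error correction, they observed that the bus state
leaves certain wires unconstrained, and they placed the parity bits on these
\emph{free wires} instead of on additional shielded ones. Free wires also arise
in our problem: to attain the Hamming bound, it suffices to put data on only
some of the reliable wires. We use the other reliable wires for checks. Each of
them points to a nearby data wire, and together they restore the majority that
the data wires alone lack.

Unlike in \cite{NK16}, the receiver does not know the state, so it must also
learn where the data wires are. We let the data symbols themselves describe
these locations, in last-in-first-out order. Two conflicting interpretations of
the received word that share a reliable wire are then forced to coincide on a
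stretch following that wire. With rare exceptions, this stretch contains at
least as many unreliable wires as reliable ones.

Several ingredients are borrowed. Enlarging the error set and transmitting a
description of it is a standard device for localized errors \cite{ABP93,ABP99},
and random binning is used as in \cite{GP80}. The stack discipline is that of
{\L}ukasiewicz words \cite{Stanley99} and of asymmetric numeral systems
\cite{Duda09}. Our draws follow the interval algorithm \cite{HH97}. Pointers
that make certificates unambiguous appear in query complexity \cite{GPW15}.

\subsection{Organization}

Section~\ref{sec:background} describes the model. Section~\ref{sec:scheme}
presents the explicit code and then the embedded scheme. Section~\ref{sec:rate}
analyzes the rate of that scheme. The proofs of the theorems and lemmas are in
the appendices.

\section{Background on Localized Errors}
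\label{sec:background}

Let $\Q=\{0,1,\dots,q-1\}$ and index the wires by $\Z_n$. An \emph{error set} is
a set $E\subset\Z_n$ of size $t$, and the wires outside $E$ are \emph{good}. A
\emph{word} is a pair $(E,x)$ consisting of an error set and a symbol $x_i\in\Q$
for every good wire $i$. The receiver sees some $y\in\Q^n$ that agrees with $x$
on the good wires.

Two words are \emph{compatible} if they agree on all wires that are good in
both. This is the case exactly when they can produce the same $y$. A \emph{code}
of size $M$ therefore assigns a word $(E,x(m,E))$ to each of $M$ messages $m$ and
each error set $E$, such that words of different messages are never compatible.
Let $M_q(n,t)$ be the largest size of a code, and set
\begin{equation*}
    C_q(\tau)=\liminf_{n\to\infty}\frac1n\ln M_q(n,\lfloor\tau n\rfloor).
\end{equation*}
If $2t\geq n$, then two error sets can cover all wires, so $M_q(n,t)=1$.

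We recall why the Hamming bound holds. The decoding region $B$ of a message
contains a $t$-dimensional subcube in every direction $E$. Split $B$ into slices
$B_a$ according to the last symbol. The union of the slices has the same
property for $(n-1,t)$, and their intersection has it for $(n-1,t-1)$. Since
$|B|\geq|\bigcup_aB_a|+(q-1)|\bigcap_aB_a|$, induction gives
$|B|\geq\sum_{i\leq t}\binom ni(q-1)^i$. Hence $C_q(\tau)\leq H_q(\tau)$ for
$\tau<1/2$.

We extend all objects periodically from $\Z_n$ to $\Z$. An \emph{arc} is a set
of at most $n$ consecutive wires. For two words with error sets $E$ and $E'$,
the \emph{excess} of an arc $J$ is
\begin{equation*}
    \ex(J)=|J|-|J\cap E|-|J\cap E'|.
\end{equation*}
A single wire has excess $1$ if it is good in both words, and at most $0$
otherwise. A full period has excess $n-2t$. Suppose that $F\subset\Z_n$ and that
every wire is the first wire of some arc $J$ with $\ex(J)\leq|J\cap F|$. Placing
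such arcs end to end over many periods shows that
\begin{equation}
    \label{eq:scan}
    n-2t\leq|F|.
\end{equation}

We also use the cycle lemma \cite{DM47} in the following form. A cyclic sequence
of real numbers with positive sum has a rotation whose partial sums are all
positive.

\section{Embedded Coding Scheme}
\label{sec:scheme}

We begin in Section~\ref{sec:stack} with a simple code that shows how a stack
defeats forgeries. Section~\ref{sec:free} identifies the free wires, and
Sections~\ref{sec:encoder} and \ref{sec:decoder} describe the full scheme.

\subsection{A Stack Code}
\label{sec:stack}

Use $4\lfloor q/4\rfloor$ of the symbols, and view each of them as two status
bits and one data digit with $\lfloor q/4\rfloor$ values. A parser starts at a
good wire with an empty stack and pushes that wire's status bits, with the first
bit on top. For each following wire it pops one bit. If this bit is $1$, it
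declares the wire good and pushes its two status bits. If the bit is $0$, it
skips the wire. The encoder chooses the status bits so that all these
declarations are correct.

\begin{theorem}
    \label{thm:stack}
    For $q\geq4$ and $t<n/2$, we have $M_q(n,t)\geq\lfloor q/4\rfloor^{n-t}$.
    The code can be encoded with $O(n)$ and decoded with $O(n^2)$ operations on
    symbols and wire indices.
\end{theorem}

The proof is in Appendix~\ref{app:stack}.

\begin{example}
    Let $n=5$ and $E=\{2,4\}$. Put the status bits $10$, $01$, $01$ on wires $0$,
    $1$, $3$. Started at wire $0$, the parser pops $1,0,1,0,1$, which are the
    statuses of wires $1,2,3,4,0$.

    For $q=256$ and $n=2t+1$, the code carries more than $3$ bits per wire. The
    Hamming bound at $\tau=1/2$ is approximately $3.003$ bits per wire. With one
    more unreliable wire, nothing can be sent.
\end{example}

\subsection{Free Wires}
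\label{sec:free}

The stack code describes the error set completely, and this is wasteful. Suppose
instead that data is placed on only $rn$ of the good wires. A random set of this
size avoids $E$ with probability $\binom{n-rn}{t}/\binom nt$, so a short list of
such sets contains one for every $E$. Naming a set from the list is cheaper than
naming $E$. For
\begin{equation}
    \label{eq:r}
    r=1-\frac{q\tau}{q-1}
\end{equation}
the data rate minus the naming cost is
\begin{equation}
    \label{eq:identity}
    r\ln q-h(\tau)+(1-r)h\Bigl(\frac{\tau}{1-r}\Bigr)=H_q(\tau).
\end{equation}
This choice leaves $\tau n/(q-1)$ good wires unused, and their symbols can be set
at no cost in rate. They are needed, because $r<1/2$ once $\tau>(q-1)/(2q)$.

In our scheme, a set $S$ of good wires called \emph{relays} carries data and
describes its own location. We call the other good wires \emph{free}. The relays
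have density close to
\begin{equation*}
    p=\lfloor q/2\rfloor/q.
\end{equation*}
Free wires point to the next relay. When there are more free wires than we need
for this purpose, some of them carry additional data.

\subsection{Encoder}
\label{sec:encoder}

From now on $q\geq q_0$, where $q_0$ is a sufficiently large absolute constant.
Partition $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_5$ of lengths
\begin{equation*}
    \pi_T=p(1-p)^{T-1}\quad(1\leq T\leq4),\qquad \pi_5=(1-p)^4.
\end{equation*}
All five lengths are at least $1/16$. The \emph{cell} of a symbol $a$ is
$[a/q,(a+1)/q)$. The symbol is \emph{clean of type $T$} if its cell lies in
$I_T$. The number $m_T$ of such symbols is at least $q/16-2\geq q/20$. Since $qp$
is an integer,
\begin{equation}
    \label{eq:aligned}
    \text{the cell of a symbol that is not clean is disjoint from $I_1$.}
\end{equation}

The stack now holds \emph{digits}. A digit is a pair $(d,m)$ with $0\leq d<m$,
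and $m$ is its radix. To \emph{narrow} an interval by $(d,m)$ means to cut it
into $m$ equal parts and keep part $d$. A \emph{step} of the parser at a relay
$j$ runs as follows.
\begin{enumerate}
    \item Set $i=j$, and let the current interval be the cell of $x_j$. If $x_j$
        is clean of type $T$, push $(d,m_T)$, where $d$ is the rank of $x_j$
        among the clean symbols of type $T$.
    \item Make a \emph{draw at wire $i$}: pop digits and narrow the current
        interval until it lies in some $I_T$. The value $T$ is the
        \emph{outcome}. If a digit is needed and the stack is empty, the parser
        \emph{stalls}.
    \item If $T\leq4$, the step ends, and the next relay is $i+T$. If $T=5$,
        increase $i$ by $4$, reset the current interval to $[0,1)$, and return
        to 2).
\end{enumerate}
The parser reads symbols only at relays. The \emph{gap} of a step is the
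distance to the next relay.

The \emph{surplus} of the first draw of a step is its number of pops. The
surplus of any later draw is its number of pops minus one. A step with gap $g$
has at most $(g-1)/4$ later draws. It also pushes one digit, unless its first
draw has positive surplus. If its draws have total surplus $e$, it therefore
changes the stack height by at least
\begin{equation}
    \label{eq:height}
    (5-g)/4-2e.
\end{equation}

A \emph{chain} is a nonempty set $S\subset\Z_n$ together with symbols $x_S$ that
have the following property. For some $j_0\in S$, the parser started at $j_0$
with an empty stack visits exactly the wires of $S$ and arrives at $j_0+n$
without stalling. The run then repeats periodically and never touches the digits
left from earlier periods.

Now start a second parser, with an empty stack, at any wire of $S$. Its stack is
always the top part of the stack of the periodic run. Consequently, \emph{it
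makes the same draws as the periodic run until it stalls}. In particular, the
draws of a chain do not depend on the choice of $j_0$.

Let a chain and an error set $E$ disjoint from $S$ be given. We place one
\emph{mark} on every free wire. We place $e$ further marks on wire $i$ if the
chain has a draw of surplus $e$ at $i$. An arc $J$ is \emph{crowded} if it holds
at least $\max\{2,|J|/6\}$ marks. A wire is \emph{spoiled} if it lies in a
crowded arc.

A free wire is \emph{truthful} if its symbol is clean of type $\min\{d,5\}$,
where $d$ is the distance to the next relay. A word is \emph{$(b,u)$-admissible}
if it is equipped with a chain on its good wires such that at most $b$ wires are
spoiled and at most $u$ free wires are untruthful.

The encoder operates as follows. Each chain is assigned a message in advance.
Given a message and an error set, the encoder selects a chain of that message
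which avoids the error set and has few spoiled wires. It then puts truthful
symbols on the free wires. To attain the Hamming bound exactly, it overwrites
$(r-p)n$ of the free wires with further data, as detailed in
Appendix~\ref{app:exact}.

\subsection{Decoder}
\label{sec:decoder}

The decoder searches for a word of the code that agrees with $y$ on its good
wires, and it outputs the message of that word. The next lemma shows that the
search cannot return the wrong chain.

\begin{lemma}
    \label{lem:unique}
    Let $2(b+u)<n-2t$. Then two compatible $(b,u)$-admissible words have the same
    chain.
\end{lemma}

The proof is in Appendix~\ref{app:unique}. The main point is that a single mark
never suffices to create positive excess. Marks occur at a rate of $O(1/q)$ per
wire, and this is the source of the order $q^{-2}$ in our results.

\section{Rate Analysis}
\label{sec:rate}

We first count the chains available to the encoder and then state the resulting
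bounds on capacity.

\subsection{Number of Chains}

\begin{lemma}
    \label{lem:count}
    There is an absolute constant $c_1$ such that the following hold for $q\geq
    q_0$, all large $n$, and every error set $E$ of size $t$.
    \begin{enumerate}
        \item[(a)] If $1/2-41/q\leq t/n<1/2$, then the number of chains that
            avoid $E$ and have no spoiled wire is at least
            \begin{equation*}
                n^{-1}e^{-2c_1n/q^2}(1-p)^t(1-p+qp)^{n-t}.
            \end{equation*}
        \item[(b)] Let $t=\lfloor\tau n\rfloor$ for a fixed
            $\tau\in[1/2-40/q,1/2)$, and let $s=\lfloor pn\rfloor$. The number
            of chains that avoid $E$, have at most $2c_1n/q^2$ spoiled wires,
            and satisfy $\bigl||S|-pn\bigr|\leq n^{2/3}$ is at least
            \begin{equation*}
                e^{-o(n)}q^s\binom{n-t}{s}\Big/\binom ns,
            \end{equation*}
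            uniformly in $E$.
    \end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:count}. Both bounds depend on $E$ only through
its size, which is what allows us to handle arbitrary error sets.

\subsection{Capacity}

\begin{theorem}
    \label{thm:exact}
    There is an absolute constant $c$ such that, for every odd $q\geq3$,
    \begin{equation*}
        C_q(\tau)=H_q(\tau)\qquad\text{for } 0<\tau\leq\frac12-\frac{c}{q^2}.
    \end{equation*}
    For $q\geq q_0$ of either parity, equality also holds for
    $0<\tau\leq1/2-40/q$.
\end{theorem}

The second statement is weaker than \eqref{eq:abp}. It comes out of the same
proof and makes the next theorem independent of earlier constructions.

\begin{theorem}
    \label{thm:approx}
    There is an absolute constant $c$ such that, for all $q\geq2$ and
    $0<\tau<1/2$,
    \begin{equation*}
        H_q(\tau)-\frac{c}{q^2}\leq C_q(\tau)\leq H_q(\tau).
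    \end{equation*}
    Moreover,
    \begin{equation*}
        \liminf_{t\to\infty}\frac{\ln M_q(2t+1,t)}{2t+1}
        \geq\ln\frac{q}{2\sqrt{q-1}}-\frac{c}{q^2}.
    \end{equation*}
\end{theorem}

Theorems~\ref{thm:exact} and \ref{thm:approx} are proved in
Appendices~\ref{app:exact} and \ref{app:approx}.

\begin{example}
    Expanding the Hamming bound in Theorem~\ref{thm:approx} gives
    \begin{equation*}
        C_q(\tau)=(1-\tau)\ln q-h(\tau)+\frac{\tau}{q}+O(q^{-2})
    \end{equation*}
    uniformly over $\tau\in(0,1/2)$. The first two terms are the rate obtained by
    filling all good wires with data and subtracting the cost of naming the error
    set. The third term is the gain from leaving free wires. It persists all the
    way to the majority threshold.
\end{example}

The parity of $q$ enters Theorem~\ref{thm:exact} through \eqref{eq:aligned},
which requires the relay density to be a multiple of $1/q$. At $\tau=1/2$, the
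optimal density \eqref{eq:r} is $1/2-1/(2q)-O(q^{-2})$. This is within
$O(q^{-2})$ of such a multiple when $q$ is odd, and about halfway between two of
them when $q$ is even. We do not know whether the capacity itself depends on
parity in this way.

\appendices

\section{Proof of Theorem~\ref{thm:stack}}
\label{app:stack}

Give weight $+1$ to the good wires and weight $-1$ to the others. The total is
$n-2t>0$, so the cycle lemma gives a wire $j_0$ from which all partial sums are
positive. This wire is good, and it can be found in one pass.

The encoder runs the parser from $j_0$ for $n$ pops, treating the status bits as
placeholders. Whenever a placeholder is popped, it is set to the true status of
the current wire. The stack height before each pop is a partial sum plus one, so
a placeholder is always available. Placeholders that are never popped are set to
$0$. The $n-t$ data digits are written on the good wires in increasing order.

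The run repeats periodically. A parser started with an empty stack at any good
wire holds the top part of the stack of this run. Hence it classifies wires
correctly until its own stack is empty.

Consider two compatible words of the code with $E\neq E'$, and let $j$ be good in
both. Start the parser at $j$. By induction, it reads only wires that are good in
both words, and its declarations are correct for both. It cannot make $n$ pops,
since $E\neq E'$. So its stack becomes empty at the end of an arc $J$ that starts
at $j$ and on which $E$ and $E'$ agree.

If $J$ contains $g$ good wires, then the parser has pushed $2g$ bits and popped
$|J|-1$ bits. Thus $|J|=2g+1$ and $\ex(J)=-1$. A wire that is not good in both
words is by itself an arc of nonpositive excess. Now \eqref{eq:scan} with
$F=\emptyset$ gives $n\leq2t$, a contradiction. Compatible words therefore have
the same error set, and hence the same message.

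The decoder runs the parser on $y$ for $n$ pops from each of the $n$ wires,
replacing unused symbols arbitrarily. Each completed run yields a candidate error
set and data digits. The decoder accepts a candidate if its error set has size
$t$ and its re-encoding agrees with $y$ on its good wires. The run from $j_0$ is
accepted. Every accepted word is compatible with the transmitted one, and so has
the correct message. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:unique}}
\label{app:unique}

Let the words be $(E,x)$ and $(E',x')$, with relay sets $S$ and $S'$. If $S=S'$,
then the chains are equal by compatibility. Assume that $S\neq S'$. Let $F$ be
the set of wires that are spoiled or untruthful in at least one of the words, so
that $|F|\leq2(b+u)$. We show that every wire $k$ starts an arc $J$ with
$\ex(J)\leq|J\cap F|$. This contradicts \eqref{eq:scan}.

If $k\in E\cup E'$ or $k\in F$, take $J=\{k\}$. Otherwise $x_k=x'_k$, and in each
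word $k$ is either a relay or a truthful free wire.

\emph{The common run.} If $k\in S\cap S'$, set $\chi=0$ and start the parser at
$k$ with an empty stack. If not, set $\chi=1$ and do the same, but omit the push
in the first step.

When $\chi=1$, the symbol $x_k$ is clean, say of type $T$. In both words, the
distance $d$ from $k$ to the next relay then satisfies $\min\{d,5\}=T$. For
$T\leq4$, the parser thus arrives with an empty stack at $k+T\in S\cap S'$. For
$T=5$, it stalls at once in a draw at $k+4$.

For either value of $\chi$, induction shows that every wire visited after $k$ is
a relay of both words, on which they therefore agree. The wires passed over are
relays of neither word. Since $S\neq S'$, the parser must stall, say in a draw at
wire $i$.

If this is a later draw, set $J=\{k,\dots,i\}$. If it is the first draw of its
step, set $J=\{k,\dots,i+1\}$. In the second case $x_i$ is not clean, so $i+1$ is
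a relay of neither word by \eqref{eq:aligned}. In both cases $S$ and $S'$ agree
on $J\setminus\{k\}$. It follows that $2\leq|J|\leq n$.

\emph{Counting digits.} Suppose the stalled draw made $v$ pops. Assign it the
surplus $v+1$ if it is a first draw, and $v$ if it is a later draw. Let $e$ be the
total surplus of all draws in the run, including this one. In each chain, the
corresponding draw needs at least $v+1$ pops. The one exception is the case
$\chi=1$ and $T=5$, in which $e=0$. So each word has at least $e$ marks in $J$
that come from draws.

Let $\nu$ be the number of steps, including the stalled one. The steps divide $J$
into $\nu$ pieces, each beginning with a visited wire. For the moment, ignore the
omission of the first push. By \eqref{eq:height}, a completed step with a piece
of $\ell$ wires and surplus $e'$ changes the stack height by at least
$(5-\ell)/4-2e'$. The stalled step changes it by at least
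\begin{equation*}
    (5-\ell)/4+1-2e',
\end{equation*}
as we now check. If it stalls in its first draw, then $\ell=2$, $e'=v+1$, and the
change is $-v$. If it stalls after its first draw and $j$ completed later draws,
then $\ell=4j+5$ and the change is at least $1-j-2e'$.

The stack is empty at the beginning and at the end of the run. Summing over the
steps and accounting for the omitted push gives
\begin{equation}
    \label{eq:nu}
    0\geq(5\nu-|J|)/4+1-2e-\chi.
\end{equation}

\emph{Counting wires.} The $\nu$ visited wires are good in both words. Among the
other wires of $J$, let $z$ be the number that are good in the first word and
$z'$ the number that are good in the second. Then
\begin{equation*}
    \ex(J)=2\nu-|J|+z+z'.
\end{equation*}
Let $\mu$ and $\mu'$ be the numbers of marks in $J$ in the two words. The wires
counted by $z$ and $z'$ are free in the respective words. If $\chi=1$, then $k$ is
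also free in one of them. Hence $\mu+\mu'\geq2e+z+z'+\chi$. Together with
\eqref{eq:nu}, this yields
\begin{align*}
    5\ex(J)&\leq16e+8\chi+5(z+z')-3|J|-8\\
    &\leq8(\mu+\mu')-3|J|-8.
\end{align*}

If $\ex(J)\leq0$, we are done. Otherwise $\ex(J)\geq1$, and so
\begin{equation*}
    16\max\{\mu,\mu'\}\geq3|J|+13.
\end{equation*}
Since $|J|\geq2$, the maximum exceeds both $1$ and $|J|/6$. Thus $J$ is crowded in
one of the words. Then $J\subset F$ and $\ex(J)\leq|J|=|J\cap F|$, as required.
\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

\emph{The parser on random symbols.} Feed the parser independent uniform symbols.
Below its initially empty stack, place an infinite reserve of independent uniform
digits of radix $q$, so that it never stalls. The \emph{record} of a draw is its
outcome together with its surplus.

Given the records of all earlier draws, the radices on the stack are determined,
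and the digits on the stack are independent and uniform. This follows by
induction. A record depends only on the symbol and digits that the draw reads,
and the rank of a clean symbol is uniform given its type.

The nested intervals of the next draw therefore close in on a uniform point of
$[0,1)$. Its outcome has law $(\pi_T)$ regardless of the earlier records.
Consequently, the gaps are independent, and gap $g$ has probability
$p(1-p)^{g-1}$.

All radices are at least $q/20$. A draw has surplus at least $k\geq1$ only if it
is still undecided after $k$ narrowings, where in a first draw the symbol counts
as one. The possible intervals at that stage partition $[0,1)$ and have length at
most $(20/q)^k$. An undecided interval contains one of the four boundary points
between the $I_T$ in its interior. So this event has probability at most
$4(20/q)^k$. Given also the outcome of the draw, it has probability at most
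\begin{equation*}
    64(20/q)^k\leq\varepsilon^k,\qquad\varepsilon=1280/q.
\end{equation*}

Later outcomes are independent of the records so far, so conditioning on them
does not change this bound. It follows by sequential coupling that, given any
finite sequence of gaps, the surpluses are dominated by independent variables
with tail $\varepsilon^k$.

\emph{Chains on a fixed set.} Let $(N_i)_{i\in\Z_n}$ be independent, with
$\Pp(N_i\geq k)=\varepsilon^k$. For a set $S$ that avoids $E$, put
\begin{equation*}
    L_i=\mathbf 1\{i\notin E\cup S\}+N_i.
\end{equation*}
Let $G_b$ be the event that at most $b$ wires are spoiled when wire $i$ holds
$L_i$ marks. We claim that, for $b<n$, the number of chains on $S$ with at most
$b$ spoiled wires is at least
\begin{equation}
    \label{eq:fixedS}
    n^{-1}(qp)^{|S|}(1-p)^{n-|S|}\,\Pp(G_b\mid S).
\end{equation}

On $G_b$ the full cycle is not crowded, so $\sum_iL_i<n/6$ for $n\geq12$. In
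particular, $S$ is nonempty. The set $S$ determines the gaps and the locations of
all draws. Give each step the weight \eqref{eq:height}, with $e$ replaced by the
sum of the $N_i$ at its draws. Let $z=n-t-|S|$ be the number of free wires. Since
$t<n/2$, on $G_b$ the total weight is at least
\begin{equation*}
    \frac{5|S|-n}{4}-2\sum_iN_i
    >\frac{3n}{8}-\frac{5z}{4}-2\sum_iN_i
    \geq\frac{3n}{8}-2\sum_iL_i>0.
\end{equation*}
By the cycle lemma, $G_b$ is the union over $j\in S$ of the events $G_{b,j}$ that
$G_b$ holds and all partial sums of the weights starting from $j$ are positive.

Fix $j\in S$ and start the random parser there. It produces the gaps of $S$ with
probability $p^{|S|}(1-p)^{n-|S|}$. Condition on this event, and couple the
surpluses with the $N_i$ as above. On $G_{b,j}$, the stack height above the
reserve is nonnegative at the end of every step. Within a step the push precedes
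the pops, so the reserve is never touched.

The symbols read therefore form a chain on $S$. It has at most $L_i$ marks on
wire $i$, and thus at most $b$ spoiled wires. Each symbol sequence has
probability $q^{-|S|}$, so there are at least
$(qp)^{|S|}(1-p)^{n-|S|}\,\Pp(G_{b,j}\mid S)$ such chains. Summing over $j$ counts
each chain at most $n$ times, which proves \eqref{eq:fixedS}.

\emph{Crowded arcs.} Now let $S$ contain each good wire independently with
probability $\beta$, where $1-\beta\leq100/q$. The $L_i$ are then independent, and
\begin{equation*}
    \Pp(L_i\geq k)\leq(\varepsilon+1-\beta)^k\leq(1380/q)^k.
\end{equation*}
An arc of length $\ell$ is crowded if it holds $k=\max\{2,\lceil\ell/6\rceil\}$
marks. There are at most $2^{\ell+k}\leq2^{7k}$ ways to distribute $k$ marks over
its wires. So the arc is crowded with probability at most
$P_\ell=(2^7\cdot1380/q)^k$. Since $\ell\leq6k$, for $q\geq q_0$ we have
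$P_\ell\leq1/2$ and
\begin{equation*}
    \sum_{\ell\geq1}\ell P_\ell
    \leq\sum_{k\geq2}(6k)^2\Bigl(\frac{2^7\cdot1380}{q}\Bigr)^k
    \leq\frac{c_1}{q^2}
\end{equation*}
for an absolute constant $c_1$. We enlarge $q_0$ so that $q_0\geq5c_1$.

The expected number of spoiled wires is at most $c_1n/q^2$. By Markov's
inequality,
\begin{equation}
    \label{eq:markov}
    \Pp(G_b)\geq1/2\qquad\text{for }b=2c_1n/q^2.
\end{equation}
The event that a given arc is not crowded is decreasing in the $L_i$. Harris's
inequality \cite{Harris60} states that decreasing events of independent variables
are positively correlated. Hence
\begin{equation}
    \label{eq:harris}
    \Pp(G_0)\geq\prod_{\ell\leq n}(1-P_\ell)^n\geq e^{-2c_1n/q^2}.
\end{equation}

\emph{Part (a).} Take $\beta=qp/(1-p+qp)$, so that $1-\beta\leq2/q$. Then
\begin{equation*}
    (qp)^{|S|}(1-p)^{n-|S|}=(1-p)^t(1-p+qp)^{n-t}\,\Pp(S).
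\end{equation*}
Sum \eqref{eq:fixedS} over $S$ with $b=0$, and apply \eqref{eq:harris}.

\emph{Part (b).} Take $\beta=p/(1-\tau)$, so that $0<1-\beta\leq81/q$. By
\eqref{eq:markov} and Chebyshev's inequality, with probability at least $1/4$
both $G_b$ and $\bigl||S|-pn\bigr|\leq n^{2/3}$ hold. For sets $S$ of such sizes,
\begin{equation*}
    \Pp(S)=e^{o(n)}\Big/\binom{n-t}{s},\qquad
    (qp)^{|S|}(1-p)^{n-|S|}=e^{o(n)}q^s\Big/\binom ns.
\end{equation*}
Summing \eqref{eq:fixedS} over these sets proves the claim. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

Take $c\geq\max\{200c_1,q_0^2\}$. The first statement is then vacuous for
$q<q_0$, so assume that $q\geq q_0$. The upper bound was shown in
Section~\ref{sec:background}. Put
\begin{equation*}
    \delta=\tfrac12-\tau,\qquad
    \hat\delta=\min\{\delta,40/q\},\qquad
    t=\lfloor\tau n\rfloor,\qquad
    \hat t=\lfloor(\tfrac12-\hat\delta)n\rfloor.
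\end{equation*}
By assumption, either $\delta\geq40/q$, or $q$ is odd and $\delta\geq c/q^2$. In
both cases $b=2c_1n/q^2\leq0.01\hat\delta n$.

Define $r$ by \eqref{eq:r}, and note that $r<1-\tau$. If $\delta\geq40/q$, then
$r>1/2\geq p$. If $q$ is odd, then
\begin{equation}
    \label{eq:odd}
    r-p=\frac{q}{q-1}\Bigl(\delta-\frac1{2q^2}\Bigr)>0.
\end{equation}
Set $s=\lfloor pn\rfloor$ and $a=\lfloor(r-p)n\rfloor$.

\emph{Usable chains.} Call a chain \emph{usable} for an error set $E$ of size $t$
if Lemma~\ref{lem:count}(b) counts it for some set $\hat E\supseteq E$ of size
$\hat t$. For each usable chain, fix one such $\hat E$.

There are $\binom{n-t}{\hat t-t}$ supersets $\hat E$, and a chain avoids at most
$e^{o(n)}\binom{n-t-s}{\hat t-t}$ of them. Since
\begin{equation*}
    \binom{n-t}{\hat t-t}\binom{n-\hat t}{s}
    =\binom{n-t}{s}\binom{n-t-s}{\hat t-t},
\end{equation*}
the number of usable chains is at least
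\begin{equation}
    \label{eq:usable}
    e^{-o(n)}q^s\binom{n-t}{s}\Big/\binom ns.
\end{equation}

\emph{The code.} Fix a small $\gamma>0$ and let
\begin{equation*}
    M_0=\bigl\lfloor q^{-a}e^{n(H_q(\tau)-\gamma)}\bigr\rfloor.
\end{equation*}
By \eqref{eq:identity}, we have $H_q(\tau)-(r-p)\ln q\geq p\ln q-\ln2>0$. So $M_0$
grows exponentially. A message is a pair $(m_0,m_1)\in\{1,\dots,M_0\}\times\Q^a$.

For every chain with $\bigl||S|-pn\bigr|\leq n^{2/3}$, choose independently and
uniformly an index in $\{1,\dots,M_0\}$, a set $A\subset\Z_n\setminus S$ of size
$a$, and a mask $w\in\Q^a$. Given $(m_0,m_1)$ and $E$, the encoder looks for a
usable chain with index $m_0$ and $A\cap E=\emptyset$. It sends the chain on $S$,
the symbols $m_1+w \bmod q$ on $A$ in increasing order, and truthful symbols on
all other good wires. We say that the chain \emph{succeeds} if, in addition, at
most $u=0.98\hat\delta n$ wires outside $\hat E$ are untruthful.

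\emph{Existence of successful chains.} Only wires of $A\setminus\hat E$ can count
toward $u$. For large $n$ there are at most $1.02\hat\delta n$ of them. Indeed,
if $\delta\geq40/q$, their number is at most
\begin{equation*}
    n-\hat t-|S|\leq\bigl(\hat\delta+1/(2q)\bigr)n+o(n).
\end{equation*}
Otherwise $q$ is odd and $\hat\delta=\delta$, and \eqref{eq:odd} gives
$a\leq\delta nq/(q-1)$.

Because of the mask, each of these wires is truthful with probability at least
$1/20$. The expected number of untruthful ones is thus at most
$0.969\hat\delta n$. By Markov's inequality, their number is at most $u$ with
probability at least $1/100$. So a usable chain succeeds with probability at
least
\begin{equation*}
    \frac{e^{-o(n)}}{M_0}\binom{n-t-s}{a}\Big/\binom{n-s}{a}.
\end{equation*}
Multiplying by \eqref{eq:usable} and using \eqref{eq:identity}, we find that the
expected number of successful chains is at least
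\begin{equation*}
    \frac{e^{-o(n)}q^s}{M_0}\binom{n-s-a}{t}\Big/\binom nt
    =\frac{q^{-a}e^{nH_q(\tau)-o(n)}}{M_0}
    \geq e^{\gamma n-o(n)}.
\end{equation*}

Different chains succeed independently. The probability that none succeeds is
therefore at most $\exp(-e^{\gamma n-o(n)})$. There are at most $(2q)^n$ pairs of
a message and an error set. By the union bound, some choice of indices, sets, and
masks provides a successful chain for every pair. Fix this choice, and let the
encoder always use a successful chain.

\emph{Correctness.} Suppose that two transmitted words are compatible. Restrict
each of them to the complement of its set $\hat E$. The restrictions are
compatible $(b,u)$-admissible words with error sets of size $\hat t$, and
\begin{equation*}
    2(b+u)\leq1.98\hat\delta n<n-2\hat t.
\end{equation*}
By Lemma~\ref{lem:unique}, they have the same chain. Hence they have the same
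$m_0$, $A$, and $w$. The wires of $A$ are good in both transmitted words, so $m_1$
is the same as well.

We have constructed a code of size $M_0q^a=e^{n(H_q(\tau)-\gamma)-o(n)}$. Letting
$\gamma\to0$ completes the proof. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:approx}}
\label{app:approx}

For $q<q_0$, the lower bounds are trivial once $c\geq q_0^2\ln q_0$. For $q\geq
q_0$ and $\tau\leq1/2-40/q$, the claim follows from Theorem~\ref{thm:exact}. It
remains to bound $M_q(n,t)$ for $q\geq q_0$ and $1/2-41/q\leq t/n<1/2$. This range
includes $n=2t+1$ for large $t$.

Let $K$ be the lower bound in Lemma~\ref{lem:count}(a). It grows exponentially in
$n$, as \eqref{eq:divergence} below shows, and it is at most $q^n$. Assign to
every chain an independent uniform message from a set of size $M=\lfloor
K/n^2\rfloor$.

Fix a message and an error set $E$. The probability that no chain of this message
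both avoids $E$ and has no spoiled wire is at most
\begin{equation*}
    (1-1/M)^K\leq e^{-n^2}.
\end{equation*}
There are at most $(2q)^n$ pairs of a message and an error set, so some assignment
provides such a chain for all of them. The encoder sends this chain and makes
every free wire truthful. The resulting words are $(0,0)$-admissible. By
Lemma~\ref{lem:unique}, compatible words have the same chain and therefore the
same message. Hence $M_q(n,t)\geq M$.

To evaluate the rate, put $\theta=t/n$ and $\theta_*=(1-p)(q-1)/q$. Then
$1-p=q\theta_*/(q-1)$ and $1-p+qp=q(1-\theta_*)$. Consequently,
\begin{equation}
    \label{eq:divergence}
    \frac1n\ln\bigl((1-p)^t(1-p+qp)^{n-t}\bigr)=H_q(\theta)-D(\theta\|\theta_*),
\end{equation}
where $D$ is the binary relative entropy.

The value $\theta_*$ is $1/2-1/(2q)$ for even $q$ and $1/2-1/(2q^2)$ for odd $q$.
Thus $|\theta-\theta_*|\leq41/q$, and
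\begin{equation*}
    D(\theta\|\theta_*)\leq\frac{(\theta-\theta_*)^2}{\theta_*(1-\theta_*)}
    \leq\frac{5\cdot41^2}{q^2}.
\end{equation*}
We conclude that
\begin{equation*}
    \frac1n\ln M_q(n,t)\geq H_q(t/n)-\frac{2c_1+5\cdot41^2}{q^2}
    -O\Bigl(\frac{\ln n}{n}\Bigr).
\end{equation*}
Both lower bounds of the theorem follow by continuity of $H_q$. \hfill\IEEEQED

\end{document}
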